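# LRPC codes over finite local rings: the exact radius of the standard decoder, and decoding beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a low-rank parity-check (LRPC) code of density $\lambda$ and redundancy $N=n-k$, over an extension of degree $m$. The proved decoding radius for general codes is about $\min\{N/\lambda,\,2m/(\lambda(\lambda+1))\}$ over rings and $\min\{N/\lambda,\,m/(2\lambda-1)\}$ over fields. We show that, over every finite commutative local ring, the standard decoder has radius $\min\{N/\lambda,\,m/(\lambda+1)\}$, and that its success conditions cannot hold beyond this radius. For every $d\ge1$ we give a polynomial-time decoder that, for almost all LRPC codes, has radius
$$\min\Big\{\frac{dN}{d+\lambda-1},\ \frac{m}{\binom{d+\lambda-1}{d}+1}\Big\}.$$
Thus the radius rises from $N/\lambda$ to $(1-\epsilon)N$ when $m/N$ is a large enough constant. We also prove the heuristic failure estimate from the ROLLO specification, up to a factor $\lambda$ and an explicit additive term. Errors need not have free support.

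## 1. Setting and previous results

Let $R$ be a finite commutative local ring with maximal ideal $\mathfrak m$ and residue field $\mathbb F_q$. For $R=\mathbb Z_{p^r}$, our $q$ is $p$. Let $S=R[x]/(h)$, where $h$ is monic of degree $m$ and irreducible modulo $\mathfrak m$. Put $K=S/\mathfrak mS=\mathbb F_{q^m}$. A bar denotes the image modulo $\mathfrak m$, and $\dim$ means dimension over $\mathbb F_q$.

For submodules $A,B\subseteq S$, let $AB$ be the module generated by all products, and put $(A:B)=\{x\in S:xB\subseteq A\}$. We use the same notation in $K$.

The support $\langle e\rangle$ of a column vector $e\in S^n$ is the $R$-span of its entries. We say that $e$ has *rank at most $t$* if $\langle e\rangle$ is generated by $t$ elements and lies in a free submodule of rank $t$. Over $\mathbb Z_{p^r}$ and other chain rings, this is the usual rank defined by the Smith form. We always take $t\ge1$.

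Let $F\subseteq S$ be free with basis $f_1,\dots,f_\lambda$, where $\lambda\ge2$. An LRPC code [4, 1] is the kernel of a matrix
$$H=\sum_{l=1}^\lambda f_lH_l,\qquad H_l\in R^{N\times n},\qquad N=n-k.$$
Stack the $H_l$ to form $H_{\rm ext}\in R^{\lambda N\times n}$. Assume $n\le\lambda N$, and let $\mathcal H(F)$ be the set of $H$ for which $\bar H_{\rm ext}$ has rank $n$. This is the *unique-decoding property* of [1]. We do not need $H$ to have rank $N$; the code always has at least $|S|^k$ words.

**Rings.** The main theorem of Renner, Puchinger, Wachter-Zeh, Hollanti and Freij-Hollanti [1, Theorem 15] bounds the failure probability over $\mathbb Z_{p^r}$ for errors with free support. Renner, Neri and Puchinger [2] treat Galois rings and all errors of rank $t$, with the bound
$$4q^{\lambda t-N-1}+4t\,q^{t\lambda(\lambda+1)/2-m}.\tag{1}$$
The exponent $t\lambda(\lambda+1)/2-m$ already appears in [1]. Kamche, Kalachi, Kamwa Djomou and Fouotsa [3] extend the decoder to all finite commutative rings and sharpen the bound, again by an argument based on $F^2$.

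**Fields.** The best proved general bound that I know is due to Burle and Otmani [6], who refine [5]. Its main terms are
$$\frac{q^{\lambda t-N}}{q-1}+q^{(2\lambda-1)t-m}.\tag{2}$$
The ROLLO specification [7] uses $q^{-(\lambda-1)(m-(\lambda+1)t)}$ for the second term. As [6] explains, that estimate is heuristic, because it treats dependent subspaces as independent.

**Beyond $N/\lambda$.** For general $F$ over a field and $\lambda>2$, Aragon et al. [5] reach $N/(\lambda-1)$ when $m\ge3\lambda t-2$, under an assumption and with support from simulations. Franch and Li [8] relax $N\ge\lambda t$ to $N\ge\lambda t-\lambda+2$.

For the special supports $F=\langle1,\alpha,\dots,\alpha^{\lambda-1}\rangle$ over a field, Franch and Li [9] and Kamche [10] reach $\min\{dN/(d+\lambda-1),\,m/(d+\lambda)\}$. This covers $\lambda=2$ over fields. The idea of enlarging the syndrome support by multiplication, which we use, comes from [5, 9].

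## 2. Results

### The decoder

Call a submodule $P\subseteq S$ a **multiplier** for $F$ if

* $G=PF$ is free, of some rank $b>0$, and
* $\bar G$ contains no set $cL$ with $c\in K^*$ and $L$ a field such that $\mathbb F_q\subsetneq L\subseteq K$.

The second condition is automatic if $m$ has no divisor in $[2,b]$. In particular, $P=R$ is a multiplier under the hypothesis on $m$ made in [1]. Note that $b\ge\lambda$. Define
$$a=\dim\bar P,\qquad \kappa=\max_{Q\subsetneq\bar P}\frac{b-\dim(Q\bar F)}{a-\dim Q},$$
where $Q$ ranges over proper subspaces.

**Decoder $\mathsf D_P$.** On input $y=c+e$:

1. Compute $s=Hy$ and $E'=(P\langle s\rangle:PF)$.
2. Solve $He'=s$ for $e'\in(E')^n$.
3. If the solution is unique, return $y-e'$. Otherwise report failure.

These steps are linear algebra over $R$ and take polynomial time. For $P=R$ we have $E'=\bigcap_lf_l^{-1}\langle s\rangle$, so $\mathsf D_R$ is the standard decoder, in the form given in [2]. Below, "fails" means "does not return $c$".

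Call a random error **invariant** if its distribution is unchanged when any $R$-linear automorphism of $S$ is applied to all its entries. Examples are uniform errors of a given rank, of a given rank profile, or with free support of a given rank. These examples are also invariant under $e\mapsto Me$ for $M\in\mathrm{GL}_n(R)$.

### Fixed support

**Theorem 1.** Fix $F$ and a multiplier $P$. Let $e$ be an invariant error of rank at most $t$, and let $H$ be uniform in $\mathcal H(F)$, independent of $e$. Then
$$\Pr[\mathsf D_P\text{ fails}]\le\sigma+\frac{2}{q-1}\,q^{(b+1)(t+b-2)-m},$$
where $\sigma=2q^{a+\kappa t-N}$. For $P=R$ one may take $\sigma=q^{\lambda t-N}/(q-1)$.

If the distribution of $e$ is also $\mathrm{GL}_n(R)$-invariant, the same bound holds for a **fixed** $H\in\mathcal H(F)$ in each of these cases:

* (i) $n=\lambda N$;
* (ii) $P=R$, and every nontrivial $\mathbb F_q$-linear combination of $\bar H_1,\dots,\bar H_\lambda$ has rank $N$.

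For $P=R$, the coefficient of $t$ in the second exponent is $\lambda+1$. It is $\lambda(\lambda+1)/2$ in (1) and $2\lambda-1$ in (2). For $t\ge2$ our bound is never larger than (1), since $t+\lambda-2\le t\lambda/2$.

**Corollary 2.** Let $d\ge1$ and $\Lambda=\binom{d+\lambda-1}{d}$, and put $F^0=R$. Then $P=F^{d-1}$ is a multiplier for all but a fraction at most $d\,q^{3\Lambda+2-m}$ of the modules $F$. If $R$ is a field and $m$ has no divisor in $[2,\Lambda]$, it is a multiplier for every $F$. Whenever it is a multiplier, in the setting of Theorem 1,
$$\Pr[\mathsf D_P\text{ fails}]\le2q^{\Lambda^2}\Big(q^{\frac{d+\lambda-1}{d}t-N}+q^{(\Lambda+1)t-m}\Big).$$

For fixed $q,\lambda,d$, the failure probability therefore decays exponentially in the distance from $t$ to the radius stated in the abstract. An average bound $\delta$ over $H$ gives the bound $\sqrt\delta$ for all but a fraction $\sqrt\delta$ of the matrices, by Markov's inequality.

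*Example.* Take $R=\mathbb Z_4$, $\lambda=3$, $n=600$, $k=400$ and $m=701$. Take any $F$ with $\dim\bar F^2=6$, and any $H\in\mathcal H(F)$. Bound (1) exceeds $1/2$ at $t=66$ and is vacuous for larger $t$. For uniform errors of rank $t$, Theorem 1 with $P=F$ (so $a=3$, $b=6$, $\kappa=2$) gives failure probability below $2^{-63}$ at $t=66$ and below $2^{-15}$ at $t=90$.

### Random support

For the standard decoder with random $F$, as in [6], we obtain small constants. We also obtain a guarantee for each individual error.

**Theorem 3.** Let $F$ be a uniform free submodule of rank $\lambda$, and let $H$ be uniform in $\mathcal H(F)$. Suppose $\Delta:=m-(\lambda+1)t\ge1$.

(a) For **every fixed** error of rank at most $t$,
$$\Pr[\mathsf D_R\text{ fails}]\le\frac{q^{\lambda t-N}+7q^{-\Delta}}{q-1}.$$

(b) For an invariant error of rank at most $t$, independent of $(F,H)$,
$$\Pr[\mathsf D_R\text{ fails}]\le\frac{q^{\lambda t-N}+\lambda\,q^{-(\lambda-1)\Delta}}{q-1}+20\,q^{\lambda t-m}.$$

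Part (b) has the heuristic exponent of [7]. Its last term has the order of the usual bound for failure of the product condition [6]. For $q=2$, $\lambda=8$, $t=7$ and $m=N=101$, part (b) gives less than $2^{-40}$, while (1) and (2) are vacuous.

### Limits

**Proposition 4.**

(a) Suppose $E=\langle e\rangle$ is free of rank $t$ and the three success conditions of [1] hold: $FE$ is free of rank $\lambda t$, $\langle s\rangle=FE$, and $(FE:F)=E$. Then $t\le\min\{N/\lambda,\,m/(\lambda+1)\}$.

(b) Take any code in $S^n$ with at least $|S|^k$ words, and any decoder. For a uniform codeword and an independent uniform error with free support of rank $t\le\min\{m,n\}$, the success probability is at most $4|R|^{mN-t(m+n-t)}$.

By (a), the coefficient $\lambda+1$ is optimal for the algorithm of [1]. By (b), no code has radius above $N$, which is the value that Corollary 2 approaches.

For some proportions the standard decoder is optimal among all codes and decoders. Let $(m,n,N)=((\lambda+1)T,\lambda^2T,\lambda T)$. At $t=T-j$ with $j\ge1$, Theorem 3(a) gives failure probability at most $5q^{-\lambda j}$. At any $t>T$, Proposition 4(b) bounds the success probability of every scheme of this rate by $4|R|^{-(n-T)}$. These proportions also occur in RankSign [12]. Over fields, a different family of codes was already known to attain this limit asymptotically [13].

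### Why our hypothesis on a fixed $H$ differs from that of [1]

The maximal-row-span and unity properties of [1] do not suffice for its syndrome bound. Take $\lambda=2$, $n=N+1$ and
$$H=[\,f_2I_N\mid f_1\mathbf 1\,].$$
This matrix has all the properties required in [1]. But $s_i=f_2e_i+f_1e_n$, so $\langle s\rangle$ lies in a module with $t+1$ generators. For $t\ge2$ the syndrome condition always fails. The proof of [1, Theorem 11] shows that certain coefficients are individually uniform, but needs them to be jointly uniform.

Condition (ii) repairs this. By a union bound, a uniform matrix over $F$ violates (ii) with probability at most $q^{\lambda-k}$.

## 3. Reduction to the residue field

We use three standard facts.

* Vectors in a finite free $R$-module are independent if and only if their reductions are. If the reductions are independent, the vectors extend to a basis by Nakayama's lemma. If not, multiply a lifted relation by a nonzero element annihilated by $\mathfrak m$. Hence free submodules have free complements, and a map between finite free modules is injective if its reduction is.
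* A map into a finite module $M$ is onto if it is onto $M/\mathfrak mM$. For a free submodule $G\subseteq S$ we have $G/\mathfrak mG=\bar G$.
* If a bad event contains the complement of an event $C$, then conditioning on $C$ cannot increase its probability. We call this the *conditioning principle*.

Call a pair $(A,B)$ of subspaces of $K$ **good** if
$$\dim AB=\dim A\cdot\dim B\qquad\text{and}\qquad(AB:A)=B.$$

**Lemma 5.** Let $G=PF$ be free and nonzero, and let $H\in\mathcal H(F)$. Let $E=\langle e\rangle$ lie in a free module $D\subseteq S$. If $(\bar G,\bar D)$ is good and $P\langle s\rangle=GE$, then $\mathsf D_P$ returns $c$.

*Proof.* Let $(g_i)$ and $\varepsilon=(\varepsilon_j)$ be bases of $G$ and $D$. The products $g_i\varepsilon_j$ have independent reductions, so $GD=\bigoplus_ig_iD$ is free. The map of free modules
$$S/D\to(S/GD)^b,\qquad x\mapsto(g_ix)_i,$$
is injective modulo $\mathfrak m$, hence injective. Thus $(GD:G)=D$.

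Let $x\in E'=(GE:G)$. Then $x\in D$ and $g_1x\in\bigoplus_ig_iE$. Directness gives $g_1x\in g_1E$. Since $g_1$ is a unit, $x\in E$. The inclusion $E\subseteq E'$ is clear, so $E'=E$.

It remains to prove uniqueness in step 2. The space $\bar G$ contains a nonzero multiple of $\bar F$, so the products $f_l\varepsilon_j$ are independent. The difference of two solutions is $X\varepsilon$, with $X$ a matrix over $R$ and $HX\varepsilon=0$. Hence $H_lX=0$ for all $l$, and $X=0$ because $H_{\rm ext}$ is injective. ∎

## 4. The syndrome step

**Lemma 6.** Let $G=PF$ be free and nonzero. Fix $e$ such that $E=\langle e\rangle$ is generated by $t$ elements. For $H$ uniform in $\mathcal H(F)$,
$$\Pr[P\langle He\rangle\ne GE]\le\sigma.$$
In cases (i) and (ii) of Theorem 1, the same holds with $H$ fixed and $e$ replaced by $Me$, where $M$ is uniform in $\mathrm{GL}_n(R)$.

*Proof.* Assume $e\neq0$. Write $e=Y\eta$, where $\eta\in S^\tau$ is a minimal generating tuple of $E$ and $Y\in R^{n\times\tau}$. Then $\tau\le t$. The matrix $\bar Y$ has rank $\tau$, because $\eta$ gives a basis of $E/\mathfrak mE$ and the entries of $e$ span that space.

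Put $A=HY\in F^{N\times\tau}$, so that $He=A\eta$. If $u\mapsto u^{\mathsf T}A$ maps $P^N$ onto $G^\tau$, then $P\langle He\rangle=GE$. So it suffices that
$$\mu:\bar P^N\to\bar G^\tau,\qquad u\mapsto u^{\mathsf T}\bar A,$$
be onto. (In this proof, superscripts denote Cartesian powers.)

First let $\bar A$ be uniform in $\bar F^{N\times\tau}$. If $\mu$ is not onto, some nonzero functional $\varphi$ on $\bar G^\tau$ vanishes on its image.

Fix $\varphi\neq0$, and consider the bilinear form $(u,v)\mapsto\varphi(uv)$ on $\bar P\times\bar F^\tau$. Let $Q$ be its left kernel. Its rank $r=a-\dim Q$ is positive, since $\bar P\bar F=\bar G$. The functional $\varphi$ vanishes on the image of $\mu$ exactly when all $N$ rows of $\bar A$ lie in the right kernel. This has probability $q^{-rN}$.

A functional with left kernel $Q$ vanishes on $(Q\bar F)^\tau$. So there are at most $q^{\tau(b-\dim Q\bar F)}\le q^{\kappa rt}$ of them. Counting up to scalars gives
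$$\Pr[\mu\text{ is not onto}]\le\frac1{q-1}\sum_{r=1}^a\binom ar_q\,q^{-r(N-\kappa t)}.\tag{3}$$

For $P=R$ we have $a=1$ and $\kappa=\lambda$, so (3) equals $q^{\lambda t-N}/(q-1)$. In general put $\theta=q^{a+\kappa t-N}$. Since $\binom ar_q\le q^{ar}$, the right side of (3) is at most $2\theta$ when $\theta\le1/2$. For $\theta>1/2$ the bound $2\theta$ is trivial.

Now let $H$ be uniform in $\mathcal H(F)$. The coefficient matrix of $\bar A$ is $\bar H_{\rm ext}\bar Y$. It has rank $\tau$, and its distribution is invariant under $\mathrm{GL}_{\lambda N}(\mathbb F_q)$. So it is uniform among $\lambda N\times\tau$ matrices of rank $\tau$. A coefficient matrix of smaller rank gives $\bar Av=0$ for some nonzero $v\in\mathbb F_q^\tau$, and then $\mu$ is not onto. The conditioning principle proves the first claim.

In case (i), $H_{\rm ext}$ is invertible. Hence $HM$ is uniform in $\mathcal H(F)$, and the first claim applies.

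In case (ii), $\bar M\bar Y$ is uniform among $n\times\tau$ matrices of rank $\tau$. By the conditioning principle we may replace it by a matrix with independent uniform columns $y_1,\dots,y_\tau$. Then $\mu$ fails to be onto exactly when
$$\sum_j\Big(\sum_lv_{lj}\bar H_l\Big)y_j=0$$
for some nonzero $(v_{lj})\in\mathbb F_q^{\lambda\times\tau}$. For each such array, at least one bracketed matrix has rank $N$, so the sum is uniform in $\mathbb F_q^N$. A union bound up to scalars gives $q^{\lambda t-N}/(q-1)$. ∎

## 5. The intersection step for a fixed space

In this section $G\subseteq K$ is a subspace of dimension $b\ge2$ that contains no $cL$ with $c\ne0$ and $L\supsetneq\mathbb F_q$ a subfield.

We use the linear Kneser theorem of Hou, Leung and Xiang [11, Theorem 2.4]. It states that nonzero subspaces $Y,Z\subseteq K$ satisfy
$$\dim YZ\ge\dim Y+\dim Z-\dim L,$$
where $L$ is the subfield $(YZ:YZ)$. The key step of our proof is a version for vectors.

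**Lemma 7.** Let $V,V'$ be $K$-spaces of $K$-dimension $\rho\ge1$, with a perfect $K$-bilinear pairing $[\cdot,\cdot]$. Let $Y\subseteq V$ and $Z\subseteq V'$ be $\mathbb F_q$-subspaces that span $V$ and $V'$ over $K$. If $[y,z]\in G$ for all $y\in Y$ and $z\in Z$, then
$$\dim Y+\dim Z\le\rho(b+1).$$

*Proof.* We use induction on $\rho$. For $\rho=1$, identify the pairing with multiplication in $K$, so that $0\ne YZ\subseteq G$. Let $L=(YZ:YZ)$. For nonzero $c\in YZ$ we have $cL\subseteq G$, so $L=\mathbb F_q$. Kneser's theorem gives the claim.

Let $\rho\ge2$. Suppose first that $[y,z]\ne0$ for all nonzero $y\in Y$ and $z\in Z$. Pairing with a fixed nonzero element embeds each of $Y$ and $Z$ in $G$. Hence $\dim Y+\dim Z\le2b$, which suffices.

Otherwise choose a nonzero $y_0\in Y$ such that $Z_0=Z\cap y_0^\perp$ is nonzero. Put $Y_0=Y\cap Z_0^\perp$. Then $y_0\in Y_0$, and therefore $Z\cap Y_0^\perp=Z_0$.

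Let $r$ and $r'$ be the $K$-dimensions of the spans $KY_0$ and $KZ_0$. These spans are nonzero and orthogonal, so $r,r'\ge1$ and $r+r'\le\rho$. Apply the induction hypothesis to the perfect pairings on $KY_0\times(V'/Y_0^\perp)$ and on $(V/Z_0^\perp)\times KZ_0$. This gives
$$\dim Y_0+(\dim Z-\dim Z_0)\le r(b+1),$$
$$(\dim Y-\dim Y_0)+\dim Z_0\le r'(b+1).$$
Adding the two inequalities finishes the proof. ∎

Let $g\in K^b$ be a vector whose entries form a basis of $G$. Write $G^{\oplus b}\subseteq K^b$ for the set of vectors with entries in $G$, and let $U$ be its image in $K^b/Kg$.

**Lemma 8.** We have $G^{\oplus b}\cap Kg=\mathbb F_qg$. Every $K$-subspace of $K^b/Kg$ of $K$-dimension $j$ meets $U$ in $\mathbb F_q$-dimension at most $j(b+1)$.

*Proof.* Write the subspace as $W/Kg$. Put $Y=W\cap G^{\oplus b}$ and $V=KY$. Then $g\in Y$ and $\dim_KV\le j+1$.

Let $Z$ be the $\mathbb F_q$-span of the $b$ coordinate functionals, restricted to $V$. They span the dual of $V$ over $K$. They are independent over $\mathbb F_q$, because their values at $g$ are. They take values in $G$ on $Y$. Lemma 7 now gives
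$$\dim Y\le(j+1)(b+1)-b=j(b+1)+1.$$
The case $j=0$ is the first claim. The second follows because $U\cap(W/Kg)\cong Y/\mathbb F_qg$. ∎

**Proposition 9.** For a uniform $t$-dimensional subspace $E\subseteq K$,
$$\Pr[(G,E)\text{ is not good}]\le\frac2{q-1}\,q^{(b+1)(t+b-2)-m}.$$

*Proof.* Put $z=q^{b+1}\ge8$ and $\xi=z^{t+b-2}q^{-m}$. We must prove the bound $2\xi/(q-1)$, so we may assume $\xi\le q$. Let $\varepsilon$ be uniform in $K^t$, and let $E$ be the span of its entries.

Let $\mathcal A$ be the event that $\sum_ic_i\varepsilon_i=0$ for some $c_1,\dots,c_t\in G$, not all zero. Then
$$(q-1)\Pr[\mathcal A]\le q^{bt-m}\le\xi/2.$$
Outside $\mathcal A$, the $\varepsilon_i$ are independent and $\dim GE=bt$.

Suppose that $xG\subseteq GE$ for some $x\notin E$. Then $xg=\sum_i\varepsilon_iv_i$ with $v_i\in G^{\oplus b}$. The images $u_i\in U$ of the $v_i$ satisfy
$$\sum_i\varepsilon_iu_i=0.\tag{4}$$
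The $u_i$ are not all zero. Otherwise Lemma 8 would give $v_i\in\mathbb F_qg$ for all $i$, and hence $x\in E$.

For a fixed tuple $(u_1,\dots,u_t)$ of $K$-rank $j$, equation (4) has probability $q^{-jm}$. Let $T_j$ be the number of such tuples with entries in $U$.

To bound $T_j$, read a tuple from left to right, and call an entry a pivot if it increases the $K$-span. A pivot has at most $|U|=z^{b-1}$ possible values. By Lemma 8, a non-pivot that follows exactly $i$ pivots has at most $z^i$ possible values. Let $n_i$ count these non-pivots. Then
$$T_j\le z^{j(b-1)}\sum_{n_0+\dots+n_j=t-j}z^{\sum_iin_i}\le z^{j(b-1)+j(t-j)}\prod_{i\ge1}(1-z^{-i})^{-1}\le\tfrac76\,z^{j(t+b-1-j)}.$$
The last step uses $\prod_i(1-z^{-i})\ge1-1/(z-1)\ge6/7$.

Since $\xi/z^2\le1/32$, we obtain
$$\sum_{j\ge1}T_jq^{-jm}\le\tfrac76\sum_{j\ge1}\xi^jz^{-j(j-1)}\le\tfrac76\cdot\tfrac{32}{31}\,\xi<\tfrac32\,\xi.$$
Tuples that differ by a factor in $\mathbb F_q^*$ give the same equation (4). So the total bad probability, including $\mathcal A$, is at most $2\xi/(q-1)$. Finally, condition on the $\varepsilon_i$ being independent and use the conditioning principle. ∎

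**Proof of Theorem 1.** By invariance we may replace $e$ by $\gamma(e)$, where $\gamma$ is an independent uniform $R$-linear automorphism of $S$. In the fixed-$H$ cases we replace it by $M\gamma(e)$, with $M$ independent and uniform in $\mathrm{GL}_n(R)$.

Condition on the original $e$, and choose a free module $D_0\supseteq\langle e\rangle$ of rank $t$. The new support lies in $D=\gamma(D_0)$, and $\bar D$ is a uniform $t$-dimensional subspace of $K$. Proposition 9 bounds the probability that $(\bar G,\bar D)$ is not good. For each $\gamma$, Lemma 6 bounds the probability that the syndrome hypothesis of Lemma 5 fails. Lemma 5 and a union bound complete the proof. ∎

## 6. Multipliers

**Proof of Corollary 2.** For $P=F^{d-1}$ we have $a,b\le\Lambda$. So the failure bound follows from Theorem 1 once we show that
$$\kappa\le\frac{d+\lambda-1}{d}.\tag{5}$$
This is a weak form of Macaulay's growth bound, and we give the usual double-counting proof.

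Let $Q\subseteq\bar P$ have codimension $r$. Let $\tilde Q$ be its preimage, under evaluation at $\bar f$, in the forms of degree $d-1$ in $\mathbb F_q[x_1,\dots,x_\lambda]$. It also has codimension $r$. Fix a monomial order and define two sets:

* $B$ consists of the $r$ monomials of degree $d-1$ that are not leading monomials of elements of $\tilde Q$;
* $C$ consists of the monomials of degree $d$ that are not leading monomials of elements of $\sum_ix_i\tilde Q$.

Then $b-\dim Q\bar F\le|C|$.

If $x^\alpha\in C$ and $\alpha_i>0$, then $x^\alpha/x_i\in B$. Let $x^\alpha$ send weight $\alpha_i$ to $x^\alpha/x_i$. Each element of $C$ sends total weight $d$. Each $x^\beta\in B$ receives at most $\sum_i(\beta_i+1)=d+\lambda-1$. Hence $d|C|\le(d+\lambda-1)r$, which proves (5).

The claim for fields is immediate from the definition of a multiplier. For general $R$, let $\bar f$ be uniform in $K^\lambda$. The module $F^d$ is free of rank $\Lambda$ unless one of fewer than $q^\Lambda$ nonzero forms of degree $d$ over $\mathbb F_q$ vanishes at $\bar f$. This bad event includes all dependent $\bar f$.

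Suppose $cL\subseteq\bar F^d$, and choose $w\in L\setminus\mathbb F_q$. Then $\psi(\bar f)=w\phi(\bar f)$ for some forms $\phi\ne0$ and $\psi$ of degree $d$ over $\mathbb F_q$. The polynomial $\psi-w\phi$ is nonzero because $w\notin\mathbb F_q$. Since $\dim L\le\Lambda$, there are at most $q^{\Lambda+1}$ possible $w$, and so at most $q^{3\Lambda+1}$ such polynomials.

By the Schwartz–Zippel lemma, each polynomial in either list vanishes at $\bar f$ with probability at most $dq^{-m}$. The total is at most $dq^{3\Lambda+2-m}$, and the conditioning principle finishes the proof. ∎

Two other choices of $P$ relate Theorem 1 to earlier decoders. We state them for the case that $P$ is a multiplier.

**Part of the support.** Let $P=\langle f_1,\dots,f_a\rangle$. This is a multiplier for almost all $F$, by the argument above with $d=2$. Extend a basis of $Q$ to a basis $u_1,\dots,u_a$ of $\bar P$. Adding $u_i\bar F$ to $\langle u_1,\dots,u_{i-1}\rangle\bar F$ adds at most $\lambda-i+1$ dimensions, since $u_iu_1,\dots,u_iu_{i-1}$ are already present. Hence
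$$\kappa\le\lambda-\frac{a-1}2,\qquad b\le a\lambda-\binom a2.$$
For $a=3\le\lambda$, Theorem 1 gives radius $\min\{N/(\lambda-1),\,m/(3\lambda-2)\}$. Up to an additive constant, this proves the radius reported in [5] without its assumption.

**Geometric supports.** Let $F=\langle1,\dots,\alpha^{\lambda-1}\rangle$ and $P=\langle1,\dots,\alpha^{d-1}\rangle$, where $\bar\alpha$ has degree $m\ge d+\lambda-1$. Then $b=d+\lambda-1$. Comparing degrees gives $\dim Q\bar F\ge\dim Q+\lambda-1$ for $Q\ne0$, so $\kappa=(d+\lambda-1)/d$. Up to an additive constant, Theorem 1 recovers the radius of [9, 10] and extends it to rings.

## 7. Random support: proof of Theorem 3

We exchange the roles of the two spaces. The inclusion $xF\subseteq FE$ says that a basis of $F$ is an eigenvector, with eigenvalue $x$, of a matrix with entries in $E$.

For a $t$-dimensional subspace $E\subseteq K$, put
$$\nu=\nu(E)=\max_{w\in K\setminus\mathbb F_q}\dim(E\cap wE)\le t.$$
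Also put $\pi=q^{\lambda t-m}=q^{-\Delta-t}\le1/4$.

**Lemma 10.** Fix $E$, and let $F\subseteq K$ be a uniform $\lambda$-dimensional subspace. Then
$$(q-1)\Pr[(F,E)\text{ is not good}]\le\tfrac32\pi+\sum_{v=2}^\lambda v\,q^{-(v-1)\Delta-(\lambda-v)(t-\nu)}.\tag{6}$$

*Proof.* Let $f$ be uniform in $K^\lambda$, and let $F$ be the span of its entries. A nontrivial relation $\sum_le_lf_l=0$ with $e_l\in E$ exists with probability at most $\pi/(q-1)$. If there is none, the $f_l$ are independent and $\dim FE=\lambda t$.

Suppose there is no such relation, but $xF\subseteq FE$ for some $x\notin E$. Then
$$Xf=0,\qquad X=M-xI,\qquad M\in E^{\lambda\times\lambda}.$$
Subtracting $M_{11}$ from $x$ and from the diagonal of $M$, we may assume $M_{11}=0$.

The matrix $X$ is singular and its first row is nonzero. Let $v\in[2,\lambda]$ be least such that the first $v$ rows are $K$-dependent, and let $B$ consist of the first $v-1$ rows. For a fixed such $B$, the event $Bf=0$ has probability $q^{-(v-1)m}$. We count the matrices $B$ that can arise. Their set depends only on $E$ and $v$, and it is closed under multiplication by $\mathbb F_q^*$.

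*Case 1: the leading $(v-1)\times(v-1)$ block of $X$ is singular.* Then $v\ge3$, and $x$ is an eigenvalue of the corresponding block of $M$. Choosing the first $v-1$ rows of $M$ and then $x$ gives at most $(v-1)q^{t(\lambda(v-1)-1)}$ matrices $B$. Over all $v$, their contribution to the left side of (6) is at most
$$q^{-t}\sum_{i\ge2}i\pi^i\le\pi/2.$$

*Case 2: that block is invertible.* There are at most $q^{t(v^2-1)}$ choices for the leading $v\times v$ block of $M$. There are then at most $v$ choices for $x$, which is an eigenvalue of this block. These choices determine the relation $w=(w_1,\dots,w_{v-1},1)$ among the first $v$ rows of $X$.

Some $w_i$ lies outside $\mathbb F_q$, since otherwise column $v$ would give $x\in E$. So the map $E^{\oplus v}\to K$, $y\mapsto w\cdot y$, has image containing $E+w_iE$, which has dimension at least $2t-\nu$. Its kernel has dimension at most $(v-2)t+\nu$.

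The top $v$ entries of each of the remaining $\lambda-v$ columns form a vector in this kernel. Hence the number of matrices $B$ is at most
$$v\,q^{t(v^2-1)+(\lambda-v)((v-2)t+\nu)}=v\,q^{(v-1)(\lambda+1)t-(\lambda-v)(t-\nu)}.$$
Multiplying by $q^{-(v-1)m}$ gives the $v$-th term of (6). The conditioning principle finishes the proof. ∎

**Lemma 11.** If $m\ge4t+1$ and $E$ is uniform of dimension $t$, then $\mathbb E[q^\nu]\le q+1$.

*Proof.* Let $J$ count the quadruples $(y_1,y_2,wy_1,wy_2)$ of elements of $E$ with $y_1,y_2$ independent and $w\notin\mathbb F_q$. If $\nu\ge2$, then $J\ge(q^\nu-1)(q^\nu-q)\ge3(q^\nu-q)$. So in all cases $q^\nu\le q+J/3$.

Let $\varepsilon$ be a uniform basis of $E$. Each such quadruple is the value at $\varepsilon$ of linear forms $\ell_1,\ell_2,\ell_1',\ell_2'$ over $\mathbb F_q$, with $\ell_1,\ell_2$ independent. The quadratic $\ell_1\ell_2'-\ell_2\ell_1'$ vanishes at $\varepsilon$. It is a nonzero polynomial, since otherwise $\ell_1$ would divide $\ell_1'$ and $w$ would lie in $\mathbb F_q$.

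A nonzero quadratic vanishes at a uniform point of $K^t$ with probability at most $2q^{-m}$. Such a point has independent entries with probability at least $1/2$. There are at most $q^{4t}$ quadruples of forms, so $\mathbb E[J]\le4q^{4t-m}\le2$. ∎

**Proof of Theorem 3.** Let $D\supseteq\langle e\rangle$ be free of rank $t$. Lemmas 5 and 6 do not use the subfield condition. So the failure probability is at most
$$\frac{q^{\lambda t-N}}{q-1}+\Pr[(\bar F,\bar D)\text{ is not good}].$$
The space $\bar F$ is uniform, so Lemma 10 applies. Since $\Delta\ge1$,
$$\sum_{v\ge2}v\,q^{-(v-1)\Delta}\le q^{-\Delta}\sum_{v\ge2}v\,2^{2-v}=6q^{-\Delta}.$$

For (a), use $\nu\le t$. The right side of (6) is at most $\frac32\pi+6q^{-\Delta}\le7q^{-\Delta}$.

For (b), we may take $\bar D$ uniform and independent of $F$, as in the proof of Theorem 1. The term $v=\lambda$ of (6) is $\lambda q^{-(\lambda-1)\Delta}$. Terms with $v<\lambda$ occur only if $\lambda\ge3$, and then $m\ge4t+1$. Their sum is at most $6\pi q^\nu$, whose mean is at most $6(q+1)\pi$ by Lemma 11. Finally, $\frac32+6(q+1)\le20(q-1)$ for all $q\ge2$. ∎

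## 8. Proof of Proposition 4

(a) The free module $FE=\langle s\rangle$ has rank $\lambda t$ and is generated by $N$ elements, so $\lambda t\le N$. The map $x\mapsto(f_lx)_l$ embeds $S/E$ in $(S/FE)^\lambda$. Comparing cardinalities gives $m-t\le\lambda(m-\lambda t)$. This is equivalent to $(\lambda+1)t\le m$.

(b) This is the sphere-packing argument. View errors as $m\times n$ matrices over $R$. Every matrix
$$\begin{pmatrix}A&B\\C&CA^{-1}B\end{pmatrix},\qquad A\in\mathrm{GL}_t(R),$$
has free support of rank $t$. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, there are at least $\frac14|R|^{t(m+n-t)}$ such matrices. Each received word accounts for at most one correctly decoded pair $(c,e)$, so there are at most $|S|^n$ such pairs. Dividing by the total number of pairs gives the bound. ∎
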